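# Stable Defect Networks in Superlattice Patterns

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that superlattice patterns built from two hexagonal lattices support stable networks of phase defects. The setting is an isotropic Swift–Hohenberg equation near onset. We treat an infinite family of commensurate angles, beginning with the 22° angle of the "superlattice-I" state of surface waves. The relative displacement of the two lattices obeys a vector sine-Gordon equation, for which we give error bounds. Its energy has the form used for the relaxation of twisted bilayer graphene. Every winding of this displacement across a large periodic container is realized by exact steady states that form a Lyapunov stable set. When triangular locking is preferred, these states contain both orientations of the triangles, separated by walls that never anneal. All hypotheses are verified for an explicit model.

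# 1 Introduction

Kudrolli, Pier and Gollub [1] found that two-frequency forcing of a fluid layer can produce a pattern, superlattice-I (SL-I), made of two hexagonal lattices at an angle of 22°. The lattices are locked so that a 6-fold point of one lies on a 3-fold point of the other. They also found that the pattern was never perfect. Phase defects changed the orientation of its triangles from place to place, and their number did not fall appreciably with time.

Later theory has dealt mainly with the perfect pattern. Silber and Proctor [2], building on Ref. [3], showed that it can be stable within a twelve-mode bifurcation problem. A second length scale can favor such states [4], and a damped difference-frequency mode has been identified as a mechanism for selecting the angle [5]. The closest rigorous work is that of Iooss and Rucklidge [6]. They proved existence of superlattices and of quasipatterns in the Swift–Hohenberg equation. They also noted that quasipatterns at nearby angles pass slowly through the different superlattice arrangements. To leading order the two lattices in those solutions are rigid, so there are no walls, and the theorems concern existence only. Echebarria and Riecke [7] derived formal long-wave equations for relative displacements in quasipatterns, where there is no locking.

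In this paper we treat the regime in which locking and elasticity are equally strong. *We prove that the defects obey a closed equation of motion, and that networks of them are stable states of the full equation.* To our knowledge, neither statement was known for any superlattice.

Several ingredients come from elsewhere. Walls between locked domains are McMillan's discommensurations [8], and our limiting energy is familiar from bilayer graphene [9,10]. The expansion is of Cross–Newell type [11]. We justify it by combining a high-order approximation with a spectral bound, as de Mottoni and Schatzman did for interfaces [12]. The steady states are found by a finite-dimensional reduction [13] and local minimization in the spirit of Ref. [14]. The main new step is the spectral bound of Sec. 3.3, which must resolve the very weak locking in the presence of a whole circle of critical modes.

# 2 Model equation and geometry

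*The two lattices:* We identify the plane with $\mathbb C$, put $\omega=e^{2\pi i/3}$, and use a dot for the Euclidean product. A prime $p\equiv1\pmod 3$ has two non-associate prime factors in $\mathbb Z[\omega]$. We choose associates $z,z'$ of them so that $\theta=\arg(z'/z)$ lies in $(0,30^\circ)$, and set

$$k_j=\omega^{j-1}z/\sqrt p,\qquad k_{j+3}=\omega^{j-1}z'/\sqrt p,\qquad j=1,2,3.$$

These vectors generate $\Omega=\mathbb Z[\omega]/\sqrt p$. By unique factorization, $\pm k_1,\dots,\pm k_6$ are its only unit vectors.

For $n\in\mathbb Z[\omega]$, let $[n]$ be the least number of sixth roots of unity with sum $n$, so that $|n|\le[n]\le2|n|/\sqrt3$. Put $\alpha=[z]=[z']\ge3$. The SL-I case is $p=7$, $z=3+\omega$, $z'=3+2\omega$, $\alpha=3$.

Let $\varphi=(U,U')\in\mathbb R^4$ be displacements of the two lattices, and let $w=U-U'$. For $m=(m_1,m_2)\in\mathbb Z[\omega]^2$ define the wave

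$$e_m=\exp\Big(\tfrac{i}{\sqrt p}\big((m_1z)\cdot(x+U)+(m_2z')\cdot(x+U')\big)\Big).$$

It has wavevector $k(m)=(m_1z+m_2z')/\sqrt p$ and *degree* $[m_1]+[m_2]$. The waves of degree one with wavevectors $k_j$ are written $e_j$.

We have $k(m)=0$ exactly when $m=n(z',-z)$. For a unit $n$ the degree is $2\alpha$, and $e_m=e^{\pm iG_j\cdot w}$ with $G_j=\omega^{j-1}zz'/\sqrt p$. For any other $n\neq0$ the degree is larger, because $[nz]\ge\sqrt3|z|\ge3\alpha/2$ and likewise for $z'$.

The locking potential will be

$$V(w)=\tfrac32+\sum_{j=1}^3\cos (G_j\cdot w)=\tfrac12+4\prod_{j=1}^3\cos\tfrac12(G_j\cdot w)\ \ge 0. \tag{1}$$

Its period lattice is $D=\Lambda+\Lambda'$, where $\Lambda,\Lambda'$ are the period lattices of the two hexagonal patterns. It has two zeros per cell, where all $G_j\cdot w\equiv2\pi/3$ or all $G_j\cdot w\equiv-2\pi/3$. These place a 6-fold point on a 3-fold point, and they give the two orientations of the triangular pattern. The maximum $w=0$ gives the 6-fold superposition.

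*The equation:* We study

$$\partial_tu=\mu u-(1+\Delta)^2u+\gamma\sqrt\mu\,u^2-uK(u^2)-su^{2\alpha-1} \tag{2}$$

for small $\mu>0$, with $\gamma>0$ and $s$ fixed. The Fourier multiplier $K$ has a real radial symbol $K(k)$, equal to a constant plus a Schwartz function. A dip in $K$ represents a second, damped length scale. Put

$$u=\sqrt\mu\,v,\qquad\delta=\mu^{(\alpha-1)/2},\qquad P=(1+\Delta)^2,\qquad F(v)=v+\gamma v^2-vK(v^2).$$

Then $\partial_tv=-\mathcal R(v)$, where $\mathcal R(v)=Pv-\mu F(v)+\delta^2sv^{2\alpha-1}$ is the gradient of

$$E(v)=\Big\langle\tfrac12((1+\Delta)v)^2-\mu\big(\tfrac12v^2+\tfrac\gamma3v^3-\tfrac14v^2K(v^2)\big)+\tfrac{\delta^2s}{2\alpha}v^{2\alpha}\Big\rangle .$$

Brackets denote spatial means. Inner products, the $L^2$ norm $\|\cdot\|$ and Sobolev norms are also defined with means.

*Hypotheses:* The cubic coupling between two waves is

$$g(k,k')=2\big(K(0)+K(k+k')+K(k-k')\big).$$

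Put $g_{ij}=g(k_i,k_j)$ for $i\ne j$ and $g_{jj}=\frac12g(k_j,k_j)$. By symmetry all rows of this matrix have the same sum $S$. We suppose that $\rho>0$ solves the amplitude equation $1+2\gamma\rho=S\rho^2$, and set

$$v_0[\varphi]=\rho\sum_{j=1}^6(e_j+\bar e_j).$$

Let $Q$ be the block-diagonal matrix with two $3\times3$ blocks of ones. We assume throughout:

**(H1)** The matrix $M=2\gamma\rho(2I-Q)+2\rho^2(g_{ij})$ is positive definite.

**(H2)** The function $d(k)=-1+\rho^2\sum_{j=1}^6g(k,k_j)$ is positive for $|k|=1$.

These say that, at cubic order, changes of the six amplitudes decay, and so do waves in other directions. An example is given in Sec. 3.5.

*Containers:* Fix a lattice $\Gamma$ and a matrix $B$ with $B\Gamma\subset D$. We solve Eq. (2) on the torus $\mathbb R^2/\delta^{-1}\Gamma$ and put $X=\delta x$. A displacement field of *winding* $B$ is

$$\Phi(X)=(U,U')=(AX,A'X)+\text{a $\Gamma$-periodic part},\qquad A-A'=B,$$

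where $(\delta^{-1}I+A)\Gamma\subset\Lambda$ and $(\delta^{-1}I+A')\Gamma\subset\Lambda'$. The last two conditions make every $e_m$ periodic on the container.

Such matrices exist for every $\mu$ and can be kept bounded. Write $B=B_1-B_2$ with $B_1\Gamma\subset\Lambda$ and $B_2\Gamma\subset\Lambda'$. By rounding on a basis of $\Gamma$, choose a bounded $A_0$ with $(\delta^{-1}I+A_0)\Gamma\subset\Lambda\cap\Lambda'$. Then take $A=A_0+B_1$ and $A'=A_0+B_2$. We fix any bounded choice.

Every invertible $B$ is allowed, with $\Gamma=B^{-1}D$. An antisymmetric $B$ describes an error of order $\delta$ in the mean angle between the lattices.

# 3 Results

### 3.1. Motion and stability of the defects

Define

$$J(\Phi)=\big\langle W(\nabla U)+W(\nabla U')+\lambda V(U-U')\big\rangle,\qquad W(A)=\tfrac12(\operatorname{tr}A)^2+\big|\tfrac12(A+A^{T})\big|^2 .$$

The constant $\lambda$ is determined in Lemma 1. It is an affine function of $s$ with positive slope. With $\mathcal L=\Delta+2\nabla\operatorname{div}$, the gradient flow $\partial_\tau\Phi=-J'(\Phi)$ reads

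$$\partial_\tau U=\mathcal LU-\lambda\nabla V(w),\qquad \partial_\tau U'=\mathcal LU'+\lambda\nabla V(w). \tag{3}$$

For given $B$, the choice of $A,A'$ changes $J$ only by a constant. The problem for the periodic part of $\Phi$ is therefore independent of $\mu$.

**Theorem 1.** *Let $\Phi(X,\tau)$ be a smooth solution of Eq. (3) of winding $B$ for $0\le\tau\le\tau_0$. For all small $\mu$ there is a function $v_{\rm in}$ such that every solution on the container with $\|v(0)-v_{\rm in}\|_\infty\le\delta^4$ satisfies*

$$\|v(t)-v_0[\Phi(\delta x,\delta^2t)]\|_\infty\le C\mu,\qquad0\le t\le\tau_0/\delta^2 .$$

**Theorem 2.** *Fix $\Gamma$, $B$ and $\eta>0$. For all small $\mu$ there is a nonempty compact set of steady states on the container, each a local minimizer of $E$, which is Lyapunov stable in $H^2$. This set has an open, forward invariant neighborhood in which every $v$ satisfies*

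$$\|v-v_0[\Phi(\delta x)]\|_\infty\le C\mu$$

*for some $\Phi$ of winding $B$ within $C^2$-distance $\eta$ of a minimizer of $J$ with that winding.*

No symmetry is imposed on the perturbations, and the minimizers of $J$ need not be unique or nondegenerate. The Fourier coefficients of $v$ over one superlattice cell recover $\Phi$, modulo $\Lambda\times\Lambda'$, to within $O(\mu)$. The winding is thus a property of $v$ itself.

*Defects:* Suppose $\lambda>0$. By Eq. (1), the set $\{V<1/2\}$ is a disjoint union of open triangles, each containing one zero of $V$. We call a component of $\{X:V(w(X))<1/2\}$ a *domain*. Each domain carries one of the two orientations.

**Corollary.** *Let $\lambda>0$ and $\det B\ne0$. Every solution starting in the neighborhood of Theorem 2 has, at all times, domains of both orientations and points of 6-fold superposition. No domain winds around the container. If $(\Gamma,B)$ is replaced by $(\ell\Gamma,B/\ell)$ with $\ell\geq1$, and $\eta\le1/\ell$, then the area fraction on which $V(w)\ge\nu$ is at most $C/(\nu\ell)$, with $C$ independent of $\ell$ and $\nu>0$.*

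For large $\ell$ the pattern is therefore locked on most of the container, and is cut into domains by a permanent network of small area. We prove these statements in the next three subsections.

### 3.2. Expansion and phase locking

We first let $\varphi$ depend on $Y=\mu x$. Let $\mathcal A$ be the algebra of real finite sums $\sum c_me_m$, where each $c_m$ is a polynomial in the $Y$-derivatives of $\varphi$ of order at least one. A term is *slow* if $k(m)=0$ and *critical* if $|k(m)|=1$. Let $\Pi$ select the critical terms.

Taylor expansion of the symbols about each $k(m)$ gives formal series $P=\sum\mu^nP_n$ and $F=\sum\mu^nF_n$ on $\mathcal A$. Both $P_0$ and $P_1$ vanish on critical terms, and $P_0$ is invertible on the others.

Put $Z=\partial v_0/\partial\varphi\in\mathcal A^4$. The slow part of $Z\otimes Z$ is $3\rho^2I$. We write $v'[\varphi]\psi$ for the derivative with respect to the function $\varphi$ in the direction $\psi$.

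**Lemma 1.** *There are formal series $v=v_0+\sum_{n\ge1}\mu^nv_n$ and $r=\sum_{n\ge0}\mu^nr_n$, with $v_n\in\mathcal A$ and slow $r_n\in\mathcal A^4$, such that*

$$\mathcal R(v[\varphi])=\mu^2v'[\varphi]\,r[\varphi]. \tag{4}$$

*They have the following properties.*

*(a) Every monomial of $r_n$ with $m=0$ contains a derivative of order at least two.*

*(b) The $m=0$ part of $r_0$ is $-(\mathcal LU,\mathcal LU')$.*

*(c) Terms with $m\ne0$ are absent from $r_n$ for $n<\alpha-3$. In $r_{\alpha-3}$ they equal $\lambda(\nabla V(w),-\nabla V(w))$.*

*Proof.* The equation for $\rho$ says that $\Pi F_0(v_0)=0$. Every critical element has a unique form $\sum_j(a_j+ib_j)e_j+\text{c.c.}$ with $a_j,b_j$ real and slow. Linearizing the amplitude equations shows that $H=-\Pi F_0'(v_0)\Pi$ acts by

$$a\mapsto Ma,\qquad b\mapsto2\gamma\rho\,Qb. \tag{5}$$

By (H1), its kernel consists of the elements $Z\cdot\psi$ with $\psi$ slow, and is complementary to its range.

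The noncritical part of Eq. (4) at order $\mu^n$, and its critical part at order $\mu^{n+1}$, have the form

$$P_0(1-\Pi)v_n=\text{terms in }v_0,\dots,v_{n-1},\ r_0,\dots,r_{n-3},$$

$$H\Pi v_n-Z\cdot r_{n-1}=\text{terms in }v_0,\dots,v_{n-1},\ (1-\Pi)v_n,\ r_0,\dots,r_{n-2}. \tag{6}$$

We require $\Pi v_n$ to lie in the range of $H$ for $n\ge1$. These equations then determine $v_n$ and $r_{n-1}$ uniquely. By uniqueness, the construction commutes with rotation by $60^\circ$.

(a) Rotation by $180^\circ$ sends $\varphi(Y)$ to $-\varphi(-Y)$ and reverses the sign of $r$. It multiplies a derivative of order $l$ by $(-1)^{l+1}$. Each monomial with $m=0$ must therefore contain a derivative of even order.

(b) For $n=1$, derivatives of order two or more enter the right side of Eq. (6) only through $-P_2v_0$. On terms with wavevector $k_j$ we have $P_2=-4(k_j\cdot\nabla_Y)^2$. Projection onto the kernel gives, for the first lattice,

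$$-\tfrac83\sum_{j=1}^3k_j(k_j\cdot\nabla)^2(k_j\cdot U)=-\mathcal LU.$$

Here we used $\sum_{j=1}^3(k_j\cdot Ak_j)^2=\frac34W(A)$. The second lattice gives $-\mathcal LU'$ in the same way.

(c) A critical wave whose degree is not one has degree at least $2\alpha-1$. Each use of $F$ costs one power of $\mu$ and joins at most three factors. Each $Y$-derivative costs one power and does not raise the degree. The term in $s$ first enters Eq. (6) at $n=\alpha-2$. Induction therefore gives the following facts for $1\le n\le\alpha-2$:

- The degree of $(1-\Pi)v_n$ is at most $2n+1$, and that of the right side of Eq. (6) is at most $2n+3$.
- Terms attaining these bounds contain no derivatives of $\varphi$.
- If $n\le\alpha-3$, then $2n+3<2\alpha-1$. Hence $\Pi v_n$ has degree one and $r_{n-1}$ has only $m=0$ terms, which continues the induction.

At $n=\alpha-2$, the terms of $r_{\alpha-3}$ with $m\neq0$ thus form a combination $f$ of the six functions $e^{\pm iG_j\cdot w}$, with constant coefficients.

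To identify $f$, take $\varphi$ constant. Equation (4) and part (a) give

$$\partial_\varphi E(v[\varphi])=3\rho^2\mu^{\alpha-1}f+O(\mu^\alpha).$$

So $f$ is the gradient of a combination of the same six functions. Rotation by $60^\circ$ preserves $E$ and permutes them transitively. The combination is therefore $\lambda V$ plus a constant.

Finally, $s$ contributes $s\langle v_0^{2\alpha}\rangle/2\alpha$ to the energy at this order. The coefficient of $e^{iG_1\cdot w}$ in $\langle v_0^{2\alpha}\rangle$ is positive, so $\lambda$ is affine in $s$ with positive slope. ∎

*The locking scale:* Put $\kappa=\delta/\mu=\mu^{(\alpha-3)/2}\le1$ and $\varphi(Y)=\Phi(\kappa Y)$. We truncate both series at $N=10\alpha$, call the truncated pattern $v[\Phi]$, and write $T=v'[\Phi]$. Lemma 1 gives

$$\mathcal R(v[\Phi])=\delta^2\,T\big(J'(\Phi)+\mu\,\tilde r(\Phi)\big)+O(\mu^N). \tag{7}$$

Here $\tilde r$ is a polynomial in $\sqrt\mu$, in the $X$-derivatives of $\Phi$, and in $e^{\pm iG_j\cdot w}$.

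The kernel of $K$ is a measure with finite moments of all orders. Taylor's formula under the convolution therefore bounds the remainder in the supremum norm. It also bounds the $L^2$ norm of the remainder's derivative in a direction $\psi$, by $C\mu^N$ times the $L^2$ norms of $\psi$ and finitely many of its $Y$-derivatives. These estimates, and those below, are uniform when the periodic part of $\Phi$ ranges over a set bounded in every $C^l$.

### 3.3. Spectrum of the modulated pattern

Let $L=\mathcal R'(v[\Phi])$. We call a periodic $\mathbb R^4$-valued field $\psi$ *$R$-limited* if its wavenumbers in $x$ are at most $R\mu$. We first control all perturbations other than these long-wave displacements.

**Lemma 2.** *There are $c,C>0$ such that, for each $R$ and all sufficiently small $\mu$,*

$$\langle Lh,h\rangle\ge(cR^2-C)\mu^2\|h\|^2$$

*whenever $h\in H^2$ is orthogonal to $Z\cdot\psi$ for every $R$-limited $\psi$.*

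*Proof.* We may discard errors of size $O(\mu^2)\|h\|^2$, so we replace $L$ by $P-\mu F'(v_0)$. Since $e_m(x-y)=e_m(x)e^{-ik(m)\cdot y}+O(\mu|y|)$, any multiplier $\chi$ whose kernel is a finite measure with finite first moment satisfies

$$\chi(-i\nabla)\,e_m=e_m\,\chi(-i\nabla+k(m))+O(\mu) \tag{8}$$

as an operator on $L^2$. In particular, $\langle e_mh,\tilde h\rangle=O(\mu)\|h\|\|\tilde h\|$ if the spectrum of $h$ lies in a fixed bounded set whose shift by $k(m)$ stays a fixed distance from the spectrum of $\tilde h$.

*Splitting the spectrum:* Fix a small $\sigma>0$. Choose smooth, even, nonnegative, $\Omega$-periodic symbols with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ within $\sigma/2$ of $\Omega$ and $\chi_1=0$ beyond $\sigma$. Put $h_i=\chi_i(-i\nabla)h$. By Eq. (8), the quadratic form of $h$ is the sum of those of $h_1$ and $h_2$, up to an allowed error.

Let $h_c$ be the part of $h_1$ near the twelve points $\pm k_j$. Let $h_a$ be the part of $h_2$ in a thin annulus about the unit circle. On the remaining parts $P$ has a fixed positive lower bound, so Young's inequality absorbs their $O(\mu)$ couplings.

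*The annulus:* Every nonzero shift $k(m)$ in $F'(v_0)$ is a sum $k'+k''$ of two of the twelve vectors. The equations $|k|=|k+k'+k''|=1$ force $k=-k'$ or $k=-k''$, and the spectrum of $h_a$ avoids these points by $\sigma/2$. For a thin enough annulus, these terms of $F'(v_0)$ therefore contribute $O(\mu)\|h_a\|^2$.

The terms of $-F'(v_0)$ with no shift have symbol $d(k)$, which is positive on a thin annulus by (H2). Since $\|h-h_1\|\le\|h_2\|$, we obtain

$$\langle Lh,h\rangle\ge\langle Lh_c,h_c\rangle+c\mu\|h-h_c\|^2-C\mu^2\|h\|^2. \tag{9}$$

*The twelve peaks:* By Eq. (8) and its differentiated forms,

$$h_c=\sum_j\zeta_je_j+\text{c.c.}+O(\mu)\|h\|\quad\text{in }H^2,$$

where $\zeta_j=a_j+ib_j$ has wavevectors $|\xi|\le2\sigma$. Up to allowed errors, Eqs. (5) and (8) bound $\langle Lh_c,h_c\rangle$ below by

$$\sum_{j,\xi}(2k_j\cdot\xi+|\xi|^2)^2|\hat\zeta_j(\xi)|^2+c\mu\big(\|a\|^2+\|Qb\|^2\big)-C_1\mu\sum_\xi|\xi|\big(|\hat a|^2+|\hat b|^2\big). \tag{10}$$

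The last term comes from the variation of $K$ across a peak. Here $c$ and $C_1$ do not depend on $\sigma$.

Pair $\xi$ with $-\xi$ in the first sum. The two terms are $(2k_j\cdot\xi\pm|\xi|^2)^2|\hat a_j\pm i\hat b_j|^2$, and one of the two weights is at least $4(k_j\cdot\xi)^2$. Together with $\mu|\hat a_j|^2$, they control

$$\min\big((k_j\cdot\xi)^2,\mu\big)\,|\hat b_j|^2 .$$

In each lattice, at least two of the three vectors satisfy $|k_j\cdot\xi|\ge|\xi|/2$. The third $\hat b_j$ is then controlled through $\mu|Q\hat b|^2$. The first two terms of Eq. (10) are therefore at least

$$c\sum_\xi\min(|\xi|^2,\mu)\big(|\hat a|^2+|\hat b|^2\big)+c\mu\big(\|a\|^2+\|Qb\|^2\big), \tag{11}$$

with a new $c$ that is still independent of $\sigma$. Choose $\sigma$ so that $4C_1\sigma\le c$. Then

$$C_1\mu|\xi|\le\tfrac c2\min(|\xi|^2,\mu)+C\mu^2\qquad\text{for }|\xi|\le2\sigma,$$

and the last term of Eq. (10) is absorbed.

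Finally, the component of $b$ in $\ker Q$ with $|\xi|\le R\mu$ contributes a term $Z\cdot\psi$ to $h_c$, where $\psi$ is $R$-limited. For $R^2\mu\le1$, Eqs. (9) and (11) give

$$\langle Lh,h\rangle\ge cR^2\mu^2\|h-Z\cdot\psi\|^2-C\mu^2\|h\|^2.$$

Orthogonality gives $\|h-Z\cdot\psi\|\ge\|h\|$. ∎

We next resolve the long-wave displacements down to the scale $\delta^2$. In the rest of this subsection $\nabla=\nabla_X$ and $\|\psi\|_1^2=\|\psi\|^2+\|\nabla\psi\|^2$.

**Lemma 3.** *Let $R$ be large and then $\mu$ small. Every $h\in H^2$ can be written as $h=T\psi+h^\perp$, with $\psi$ $R$-limited and $h^\perp$ satisfying the orthogonality condition of Lemma 2. The quantities $\|h\|$ and $\|\psi\|+\|h^\perp\|$ are uniformly comparable, and*

$$\langle Lh,h\rangle\ge3\rho^2\delta^2\Big(\langle J''(\Phi)\psi,\psi\rangle-\tfrac14\|\psi\|_1^2\Big)+\delta^2\|h^\perp\|^2. \tag{12}$$

*Proof.* Suppose an element of $\mathcal A$ is averaged against a product of two $R$-limited fields. Repeated integration by parts shows that only its slow part contributes, up to errors smaller than any power of $\mu$. Also $T\psi=Z\cdot\psi+O_R(\mu)\|\psi\|$ in $L^2$. The linear system that determines $\psi$ from $h$ thus has matrix $3\rho^2I+O_R(\mu)$. This gives the decomposition and the comparison of norms.

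Differentiating Eq. (7) in the direction $\psi$ gives

$$LT\psi=\delta^2\big(Z\cdot J''\psi+v_0''[J',\psi]+\mu\,\Xi\psi\big)+O_R(\mu^N)\|\psi\|. \tag{13}$$

Here $\Xi\psi$ is a finite sum of terms $f(\kappa\nabla)^l\psi$ and $f(\kappa\nabla)^l\nabla^2\psi$, where $f\in\mathcal A$ has coefficients with bounded $X$-derivatives. To see this, consider a monomial of $r$ with $m=0$. By Lemma 1(a) it has a factor of order at least two. Either that factor is differentiated, which gives a term of the second kind, or it remains and supplies $\kappa^2$. By Lemma 1(c), monomials with $m\ne0$ already carry $\mu^{\alpha-3}=\kappa^2$.

On $R$-limited fields, $\kappa\nabla$ has norm at most $R$. Hence $\|\Xi\psi\|\le C_R\kappa^{-1}\|\psi\|_1$. Moreover, a term of either kind paired with a term of the first kind gives $O_R(\|\psi\|_1^2)$. This follows by keeping the slow part of the coefficient and integrating by parts at most once.

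Now pair Eq. (13) with $T\psi$, which is $Z\cdot\psi$ plus $\mu$ times terms of the first kind. The product of $v_0''$ and $Z$ has no slow part, since it pairs cosines with sines of degree one. Thus

$$\langle LT\psi,T\psi\rangle=\delta^2\big(3\rho^2\langle J''\psi,\psi\rangle+O_R(\mu)\|\psi\|_1^2\big).$$

Next pair Eq. (13) with $h^\perp$. The term $Z\cdot\mathcal L\psi$ drops out, because $\mathcal L\psi$ is $R$-limited. Therefore

$$|\langle LT\psi,h^\perp\rangle|\le(C\delta^2+C_R\delta\mu^2)\|\psi\|_1\|h^\perp\|\le C'\delta\mu\|\psi\|_1\|h^\perp\|,$$

where $C'$ is independent of $R$ once $\mu$ is small. Apply Young's inequality to this term and Lemma 2 to $h^\perp$. For large $R$ this gives Eq. (12). ∎

### 3.4. Exact solutions and their defects

We use two further facts. Since $V''$ is bounded,

$$\langle J''(\Phi)\psi,\psi\rangle\ge\|\nabla_X\psi\|^2-C\|\psi\|^2 \tag{14}$$

for every $\Phi$. Also, for bounded $v$ and $h$, the difference $\mathcal R'(v+h)-\mathcal R'(v)$ has norm $O(\|h\|_\infty)$ on $L^2$.

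*Proof of Theorem 1.* Add to $\Phi$ periodic corrections $\sum_{l=2}^{2N}\mu^{l/2}\Phi_l$, chosen so that the sum $\tilde\Phi$ satisfies

$$\partial_\tau\tilde\Phi=-J'(\tilde\Phi)-\mu\tilde r(\tilde\Phi)+O(\mu^N).$$

Each $\Phi_l$ solves a linear parabolic system with smooth coefficients and zero initial data, so it exists on $[0,\tau_0]$. By Eq. (7), $v_{\rm app}=v[\tilde\Phi(\cdot,\delta^2t)]$ solves the full equation up to $O(\mu^N)$. It differs from $v_0[\Phi]$ by $O(\mu)$.

Set $v_{\rm in}=v_{\rm app}(0)$ and $h=v-v_{\rm app}$. Equations (12) and (14) give $L\ge-C\delta^2$. As long as $\|h\|_\infty\le\delta^2$, we therefore have

$$\frac{d}{dt}\|h\|\le C\delta^2\|h\|+C\mu^N .$$

This gives $\|h\|\le C\delta^4$ for $t\le\tau_0/\delta^2$.

For $0<t\le1$, the operator $e^{-tP}$ is bounded on $L^\infty$. It maps $L^2$ to $L^\infty$ with norm at most $C\delta^{-1}t^{-1/4}$, where $\delta^{-1}$ comes from our use of means. Duhamel's formula over intervals of length at most one now gives $\|h\|_\infty\le C\delta^3$. For small $\mu$ this improves the assumed bound, which therefore holds throughout. ∎

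*Proof of Theorem 2.* We identify fields that differ by a constant in $\Lambda\times\Lambda'$, since they give the same pattern. By the direct method and elliptic regularity, the minimizers of $J$ of winding $B$ form a nonempty set $\mathcal M$ that is compact in every $C^l$.

*Reduction to finitely many modes:* Let $\psi_1,\dots,\psi_n$ be an orthonormal basis of the real Fourier modes on $\mathbb R^2/\Gamma$ below a fixed wavenumber. Let $\pi$ project onto the remaining modes. By Eq. (14), the cutoff can be chosen so that, for all $\Phi$,

$$\langle J''\psi,\psi\rangle\ge\tfrac12\|\psi\|_1^2-C\|(1-\pi)\psi\|^2. \tag{15}$$

We take $R$ large enough that every $\psi_i$ is $R$-limited.

By Eq. (15), $J$ is uniformly convex in the high modes. For each $y\in\mathbb R^n$ there is thus a unique field $\Phi_y^0$ whose periodic part has low modes $y$ and which satisfies $\pi J'(\Phi^0_y)=0$. It is smooth in $X$ and $y$. Every member of $\mathcal M$ has this form.

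Let $\mathcal K$ be the compact set of $y$ for which $\Phi_y^0$ is within $C^2$-distance $\eta/2$ of $\mathcal M$. On $\partial\mathcal K$, the value $J(\Phi^0_y)$ exceeds $\min J$ by a fixed positive amount.

The operator $\pi J''\pi$ is invertible on smooth high modes. We can therefore add high-mode corrections $\sum_{l=2}^{2N}\mu^{l/2}\Phi_y^l$, order by order, to obtain $\Phi_y$ with $\pi(J'+\mu\tilde r)(\Phi_y)=O(\mu^N)$. Write $v_y=v[\Phi_y]$ and $T_y=v'[\Phi_y]$. Integrating Eq. (7) along a segment between two fields gives

$$E(v_y)-E(v_{\tilde y})=3\rho^2\delta^2\big(J(\Phi_y^0)-J(\Phi_{\tilde y}^0)+O(\mu)\big). \tag{16}$$

*An energy barrier:* Consider the tube

$$\mathcal T=\{v_y+h:\ y\in\mathcal K,\ \ h\perp T_y\psi_i\text{ for all }i,\ \ \|h\|_{H^2}\le\delta^4\}.$$

Decompose such an $h$ as in Lemma 3. The constraints give $\|(1-\pi)\psi\|=O(\mu)\|h\|$. Equations (12) and (15) then give $\langle Lh,h\rangle\ge c\delta^2\|h\|^2$. Combining this with the elementary bound $\langle Lh,h\rangle\ge c\|h\|_{H^2}^2-C\|h\|^2$, we find

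$$\langle Lh,h\rangle\ge c\delta^2\|h\|_{H^2}^2 .$$

In the tube, $\|h\|_\infty\le C\delta^{-1}\|h\|_{H^2}\le C\delta^3$. The same lower bound, with a smaller $c$, thus holds along the segment from $v_y$ to $v_y+h$. By Eq. (7), $\mathcal R(v_y)$ lies within $O(\mu^N)$ of the span of the $T_y\psi_i$. Hence

$$E(v_y+h)\ge E(v_y)+c\delta^2\|h\|_{H^2}^2-C\mu^N. \tag{17}$$

Put $E_0=\min_{\mathcal K}E(v_y)$, and note that $\mu^N\ll\delta^{10}$. Equations (16) and (17) give a $c'>0$ such that $E\ge E_0+c'\delta^{10}$ whenever $y\in\partial\mathcal K$ or $\|h\|_{H^2}=\delta^4$.

All other points of $\mathcal T$ are interior points in $H^2$. Indeed, the equations $\langle v-v_y,T_y\psi_i\rangle=0$ have Jacobian $-3\rho^2I+O(\mu)$ with respect to $y$, because $\partial\Phi_y/\partial y_i$ is $\psi_i$ plus high modes. The implicit function theorem therefore solves them for every nearby $v$.

*Stability:* The set $\mathcal O=\{v\in\mathcal T:E(v)<E_0+c'\delta^{10}\}$ is consequently open and nonempty. Solutions are continuous in $H^2$, the energy does not increase, and $\mathcal T$ is closed and bounded. A solution starting in $\mathcal O$ therefore exists for all positive times and stays in $\mathcal O$. Every member of $\mathcal O$ has the form stated in the theorem, with $\Phi=\Phi_y$.

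The tube is weakly compact in $H^2$ and $E$ is weakly lower semicontinuous. So $E$ attains its minimum over $\mathcal T$ on a nonempty set $\mathcal S\subset\mathcal O$. Its members are local minimizers, and hence steady states.

A weakly convergent minimizing sequence converges uniformly, and convergence of its energy then forces convergence in $H^2$. Thus $\mathcal S$ is compact, and each neighborhood of $\mathcal S$ contains a set $\{v\in\mathcal O:E(v)<\min_{\mathcal T}E+\epsilon\}$ with $\epsilon>0$. These sets are open and forward invariant, which proves Lyapunov stability. ∎

*Proof of the Corollary.* The field $w$ defines a map from $\mathbb R^2/\Gamma$ to $\mathbb R^2/D$ homotopic to $B$. Its degree is nonzero, so it is onto. Both zeros of $V$ and its maximum are therefore attained.

A closed loop in a domain, with class $X_0\in\Gamma$, lifts to a path along which $w$ stays in one triangle of $\{V<1/2\}$ and changes by $BX_0\in D$. Distinct translates of that triangle by $D$ are disjoint. Hence $BX_0=0$, and so $X_0=0$.

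For the area bound, choose a basis $d_1,d_2$ of $D$ and write $BX/\ell=t_1d_1+t_2d_2$. Let $f$ be a continuous staircase with $f(t+1)=f(t)+1$, taking integer values except on linear ramps of width $1/\ell$. Let $w_*$ be a zero of $V$, and take the trial field

$$w=w_*+f(t_1)d_1+f(t_2)d_2,$$

with its periodic part shared equally between $U$ and $-U'$. Its gradient is bounded. Both $\nabla w$ and $V(w)$ vanish outside an area fraction $2/\ell$.

A minimizer therefore satisfies $\lambda\langle V\rangle\le J-W(A)-W(A')\le C/\ell$. A change of size $\eta\le1/\ell$ preserves this bound on $\langle V\rangle$, with a larger $C$. Chebyshev's inequality finishes the proof. ∎

### 3.5. An explicit model for the SL-I state

*The hypotheses:* Following the mechanism of Ref. [5], we give $K$ one narrow dip at the difference wavenumber $q=|k_4-k_1|$. For SL-I this is $1/\sqrt7$, the radius of the inner ring of peaks seen in Ref. [1]. Let $-5\le K\le1$, with $K=-5$ at $|k|=q$ and $K=1$ outside a thin annulus. Take $\gamma=8/\sqrt5$.

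For any $p$, we then have $g_{jj}=3$ and $g_{j,j+3}=g_{j+3,j}=-6$, and all other entries equal $6$. Thus $S=21$ and $\rho^2=1/5$. The matrix $M/2\rho^2$ has eigenvalues $7\pm6$ on vectors that are constant on each lattice. It has eigenvalues $13\pm12$ on vectors with zero sum on each lattice. This proves (H1).

The twelve vectors are at least $\theta$ apart. For a narrow dip and $|k|=1$, at most two of the twelve values $K(k\pm k_j)$ can therefore differ from $1$. So $\sum_jg(k,k_j)\ge12$ and $d(k)\ge7/5$, which proves (H2). All the results above apply for every $p$ once $s$ is large enough to make $\lambda>0$.

*The locking constant:* For $p=7$, the proof of Lemma 1 identifies $3\rho^2\lambda V$, up to a constant, with

$$\Big\langle\tfrac s6v_0^6-\tfrac12F(v_0)\,P^{-1}F(v_0)\Big\rangle$$

at constant $\varphi$. The resonant waves are $k_4,k_4,-k_6,-k_1,k_3,k_3$. They have $180$ orderings, so the first term contributes $60s\rho^6$ to the coefficient of each cosine.

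For the second term we split the six waves into two triples. In $v_0K(v_0^2)/\rho^3$, three distinct waves have as coefficient twice the sum of $K$ over their three pair sums. A triple $k,k,k'$ has coefficient $K(2k)+2K(k+k')$. There are five splittings:

| One of the triples | Squared wavenumber | Product of coefficients | Product divided by $P$ |
|---|---|---|---|
| $k_4,k_4,-k_6$ | $7$ | $9$ | $1/4$ |
| $k_4,k_4,-k_1$ | $9/7$ | $81$ | $3969/4$ |
| $k_4,k_4,k_3$ | $13/7$ | $-18$ | $-49/2$ |
| $k_4,-k_6,-k_1$ | $13/7$ | $-18$ | $-49/2$ |
| $k_4,-k_6,k_3$ | $4/7$ | $36$ | $196$ |

The last column sums to $2279/2$, and it enters the coefficient of each cosine with the factor $-2\rho^6$. Hence

$$\lambda=\frac{60s-2279}{75},$$

and triangular locking is selected for $s\ge38$.

*Wall profile:* Let $\lambda>0$, and let $X_\perp$ be the coordinate perpendicular to $G_3$. Put $G_1\cdot w=G_2\cdot w=\pi+\beta(X_\perp)$, so that $V=\frac12(2\cos\beta-1)^2$. A steady wall of Eq. (3) between the two orientations satisfies $\beta'^2=p\lambda V$. This gives the standard double sine-Gordon kink

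$$\tan\frac\beta2=\frac1{\sqrt3}\tanh\Big(\sqrt{3p\lambda/8}\;X_\perp\Big).$$

Its width in $x$ is proportional to $\mu^{-(\alpha-1)/2}$.

# 4 Discussion

We have shown that a superlattice need not become perfect, even when the dynamics only lowers a Lyapunov functional and the forcing is exactly uniform. A small mismatch in the angle or spacing of the two lattices makes their relative displacement wind across the container. Locking confines the mismatch to a network between domains, and an energy barrier prevents the winding from changing. Any finite collection of windings allowed by $\Gamma$ gives coexisting stable states once $\mu$ is small enough.

This provides a mechanism for the persistent orientation defects reported in Ref. [1]. For SL-I, the walls have width of order $\mu^{-1}$ and evolve on times of order $\mu^{-2}$. Amplitude disturbances have the much shorter scales $\mu^{-1/2}$ and $\mu^{-1}$. The degree of $w$ also gives a relation that could be tested on images. For a small error $\Delta\theta$ in the mean angle, the signed number of 6-fold points per unit area is, to leading order, $(\Delta\theta)^2$ divided by the area of a cell of $D$.

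The theorems have definite limits. They concern the gradient model (2), with a quadratic coefficient of order $\sqrt\mu$, and we have not derived that model from the forced Navier–Stokes equations. Stability is proved against all small perturbations with the period of the container, and the allowed range of $\mu$ depends on $\Gamma$ and $B$. We have not determined the detailed shape of the minimizing networks, or which winding emerges from random initial data.
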